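\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\st}[1]{\medskip{\bf #1}\ }
\newcommand{\pf}{\medskip{\sl Proof.}\ }
\newcommand{\qed}{\\ QED.\medskip}

\begin{document}

\begin{center}{\bf A Sharp Uniform Zariski--Lefschetz Theorem}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1. Introduction.}

By a theorem of Zariski [1], the fundamental group of the complement to a hypersurface $H\subset\C^n$ can be computed on a generic plane. Hamm and L\^e [2] extended this to higher homotopy groups: for a generic affine subspace $A$ of dimension $k$ the map
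$$\pi_i(A-H)\longrightarrow\pi_i(\C^n-H)$$
is bijective for $i<k$ and surjective for $i=k$. We call a $k$-dimensional submanifold $A$ with this property {\sl fully $H$ compatible}. The meaning of ``generic'' depends on $H$. Kaliman [3] proved that for an algebraic family $\{H_p\mid p\in P\}$ there is a polynomial coordinate system in which one plane computes $\pi_1(\C^n-H_p)$ for all $p$. His substitutions have degrees which depend on the degrees of the $H_p$ and are at least exponential in $\dim P$.

We prove the uniform theorem for all homotopy groups in the Lefschetz range, and we find the degree which it requires. For a polynomial map $s:\C^k\to\C^{n-k}$ let $A_s\subset\C^n$ be its graph. The substitution $(x,y)\mapsto(x,y-s(x))$ turns $A_s$ into a coordinate subspace. Put $j=\lceil k/2\rceil$ and
$$c(k,D)=\begin{cases}\displaystyle\binom{D+j}{j}-(j+1)(k-j),&k\text{ even},\\[3mm]
\displaystyle\binom{D+j}{j}-\binom{\lfloor D/2\rfloor+j}{j}-(j+1)(k-j),&k\text{ odd}.\end{cases}$$
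Thus $c(1,D)=\lceil D/2\rceil$ and $c(2,D)=D-1$. Our main result (Theorem 5.3) is the following.

\medskip
{\sl Let $1\le k<n$ and $D\ge D_0(k)$, where $D_0(1)=D_0(2)=2$ and $D_0(k)$ depends on $k$ only. If $\dim P<c(k,D)$, then for a generic $s$ of degree at most $D$ the graph $A_s$ is fully $H_p$ compatible for every $p\in P$. There is a family with $\dim P=c(k,D)$ for which no $s$ of degree at most $D$ has this property.}
\medskip

So Kaliman's theorem holds with a substitution of degree $\dim P+2$, whatever $n$ and the degrees of the $H_p$ are. For $\dim P\geq1$ this number cannot be lowered for graphs. The $H_p$ may be arbitrary proper closed algebraic subsets. For $k\ge3$ we do not compute $D_0(k)$, but it necessarily tends to infinity with $k$ (Remark 5.4), and a bound of the same order holds for all $D$.

We prove three further statements.

\medskip
\noindent(1) The order of growth $(\dim P)^{1/j}$ of the degree cannot be improved by using arbitrary polynomial coordinate systems instead of graphs (Theorem 5.5). The best constant in this wider class is not determined here.

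\smallskip
\noindent(2) There is a polynomial coordinate system of degree at most $(2\dim P+(n+1)^2)^n$ in which {\sl every} affine subspace of positive dimension is fully $H_p$ compatible for every $p$ (Theorem 5.6). For planes and $\pi_1$, and with no bound on the degree, this is stated without proof in [3, Remark 5.2].

\smallskip
\noindent(3) There is a holomorphic coordinate system in which every affine subspace of positive dimension is fully compatible with {\sl every} proper closed algebraic subset of $\C^n$ (Theorem 5.7).
\medskip

From [3] we take the plan of showing that, for a single $H$, the bad substitutions have large codimension. The analogous exceptional locus for irreducibility of sections was bounded by Benoist [4] and by Poonen and Slavov [5]. Lefschetz theorems for generic members of special families were proved by Koll\'ar [6] and Huh [7]. For even $k$ the number $c(k,D)$ occurs in the work of Kloosterman [8] as the least codimension of a family of nodal hypersurfaces with defect. Our extremal examples are the classical ones of that subject. Estimating Hilbert functions attached to a tangent space is the method of Green and Voisin [9,\,10] for the Noether--Lefschetz locus.

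Here is the idea of the proof. We stratify the space of maps $s$ according to the tangencies of $A_s$ with $H$ and with infinity. If $s$ lies on a stratum of codimension $c$, then Verdier's condition (w) gives a \L ojasiewicz inequality for the conormal vectors to $H$ near $A_s$. The inequality is expressed through a linear system $W$ of degree less than $D/2$ and codimension at most $c$, and no exponent depending on $H$ occurs in it. It allows us to push into $A_s$ a neighborhood which is pinched quadratically along the base locus $B$ of $W$. The theorem of Goresky and MacPherson applies to this neighborhood and gives the result away from $B$. Finally $B$ is put back. Only its $j$-dimensional components can cause trouble, and they account for the number $c(k,D)$.

Section 2 fixes notation and lists the results which we quote. Section 3 proves the Lefschetz theorem away from $B$. Section 4 contains the lemmas needed to put $B$ back and to construct the examples. The theorems stated above are proved in section 5.

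\sect{2. Terminology and Notation.}

{\bf Definition 2.1} A family $\{H_p\mid p\in P\}$ in $\C^n$ consists of the fibers of a closed algebraic subset of $\C^n\times P$, where $P$ is a possibly reducible variety and $H_p\ne\C^n$ for all $p$. ``Generic'' means belonging to a dense Zariski open set. The degree of a polynomial coordinate system is the degree of the map expressing the old coordinates through the new ones.

\st{Definition 2.2} A pair $(M,N)$ is $q$-connected if for $0\le i\le q$ every map $(\mathbb D^i,\partial\mathbb D^i)\to(M,N)$ of a disc is homotopic, relative to the boundary, to a map into $N$. Equivalently, it is homotopic to such a map through maps of pairs. The condition is void if $q<0$ or $M=\emptyset$. Thus a $k$-dimensional $A$ is fully $H$ compatible iff $(\C^n-H,A-H)$ is $k$-connected.

\st{Notation 2.3} We fix $k,r,D\ge1$ and put
$$n=k+r,\qquad j=\lceil k/2\rceil,\qquad e=\lfloor (D-1)/2\rfloor .$$
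Let $R_t$ be the space of forms of degree $t$ in $x_0,\dots,x_k$. We identify $V=R_D^{\,r}$ with the space of polynomial maps $\C^k\to\C^r$ of degree at most $D$. For $W\subset R_t$ its base locus is $B(W)\subset\PP^k$. For $X\subset\PP^k$ we denote by $h_X(t)$ the codimension in $R_t$ of the forms vanishing on $X$. Note that $h_{B(W)}(t)\le\codim W$.

Let $\hat E=(\C^{k+1}-0)\times\C^r$, and let $E$ be its quotient by the action $(x,y)\mapsto(tx,t^Dy)$ of $\C^*$. The projection $\tau:E\to\PP^k$ is a vector bundle whose space of sections is $V$, and $\C^n=\{x_0\neq0\}\subset E$. We write $A_s$ also for the section $\{y=s(x)\}\subset E$.

\st{Definition 2.4} Fix a proper closed algebraic subset $H\subset\C^n$. For a locally closed $X\subset\PP^k$ put $U_X=(\C^n-H)\cap\tau^{-1}(X)$. We say that $s$ is {\sl $q$-good over $X$} if $(U_X,U_X\cap A_s)$ is $q$-connected. So $A_s$ is fully $H$ compatible iff $s$ is $k$-good over $\PP^k$.

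\medskip
Besides resolution of singularities, we use the following known results.

\medskip
\noindent(A) [11, Part II, 1.1 and 1.2], see also [12, \S9]. Let $Y$ be a smooth connected variety, $G:Y\to\PP^N$ a morphism with finite fibers, and $L$ a linear subspace of codimension $r<\dim Y$. If $L_\varepsilon$ is the $\varepsilon$-neighborhood of $L$ in the Fubini--Study metric, then $(Y,G^{-1}(L_\varepsilon))$ is $(\dim Y-r)$-connected for small $\varepsilon$. Neither properness of $G$ nor genericity of $L$ is required.

\smallskip
\noindent(B) (Deligne, see [12, Theorem 1.1].) Let $Y$ be a smooth connected variety and $G:Y\to\PP^N$ a morphism. For a generic linear subspace $L$ of codimension less than $\dim G(Y)$, the variety $G^{-1}(L)$ is irreducible and $\pi_1(G^{-1}(L))\to\pi_1(Y)$ is surjective.

\smallskip
\noindent(C) [13,\,14]. Every finite partition of $V$ into constructible sets is refined by a finite algebraic Whitney stratification, and this stratification satisfies condition (w). That is, for each point $s_0$ of a stratum $S$ there is a constant $C$ such that for all $s$ near $s_0$, with $S'$ the stratum of $s$,
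$$\operatorname{dist}(w,T_sS')\le C\,|s-s_0|\,|w|\qquad\text{for all } w\in T_{s_0}S .$$

\smallskip
\noindent(D) [13, \S\S4,\,5]. The base of a constructible family of pairs has a finite partition into constructible sets, over each of which the topological type of the pair is constant. Hence being $q$-good is a constructible condition on $s$, and also on $X$ and $H$ when they vary in families.

\smallskip
\noindent(E) (Green [15].) Every integer $c\geq0$ has a unique expansion $c=\sum_{i=1}^D\binom{i+a_i}{i}$ with $a_D\ge\dots\ge a_1\ge-1$. Replacing each $a_i$ by $\max(a_i-1,-1)$ gives a number $c_{\langle D\rangle}$, which is a nondecreasing function of $c$. If a subspace of $R_D$ has codimension $c$, then its restriction to a generic hyperplane has codimension at most $c_{\langle D\rangle}$.

\sect{3. The Lefschetz theorem for non-generic graphs.}

Throughout this section $X\subset\PP^k$ is a smooth locally closed subvariety of pure dimension $d\ge1$. We shall prove

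\st{Theorem 3.1} {\sl There is a finite stratification of $V$ with the following property. If $s$ lies on a stratum of codimension $c$, then there is a subspace $W\subset R_e$ of codimension at most $c$ such that $s$ is $d$-good over $X-B(W)$.}

\medskip
We may suppose that $U_X\neq\emptyset$. Take a resolution of the closure of $U_X$ in $E$ which is an isomorphism over $U_X$ and in which the complement to $U_X$ is a simple normal crossing divisor. Pull it back to $\hat E$. We get a smooth variety $M$ with a $\C^*$-action, a proper equivariant map
$$\sigma=(x,y):M\to\hat E,$$
and an invariant simple normal crossing divisor $\Delta\subset M$. The map $\sigma$ identifies $M-\Delta$ with the preimage of $U_X$ in $\hat E$.

Stratify $M$ by the intersections of the components of $\Delta$, with $M-\Delta$ as the open part. For $z\in M$ let $T_z$ be the tangent space to the stratum through $z$. A pair of linear forms $(\alpha,\xi)$ on $\C^{k+1}$ and $\C^r$ is called {\sl conormal at $z$} if $\alpha\circ dx+\xi\circ dy$ vanishes on $T_z$. Since the strata are invariant, such a pair satisfies
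$$\alpha(x)+D\,\xi(y)=0,\qquad\text{where }(x,y)=\sigma(z).\eqno(3.1)$$
Let $I$ be the constructible set of triples $(z,\xi,s)$, with $s\in V$, such that $y=s(x)$ and $(-\xi\circ ds_x,\xi)$ is conormal at $z$.

\st{Lemma 3.2} {\sl There is a finite stratification of $V$ which satisfies (w) and has the following property. If $(z,\xi,s)\in I$ and $S$ is the stratum of $s$, then $\xi(w(x(z)))=0$ for all $w\in T_sS$.}

\pf By generic smoothness and noetherian induction we can partition $V$ into smooth varieties $S$ so that the part of $I$ over $S$ is a finite union of smooth varieties, each of which is submersive over $S$ and lies over one stratum of $M$. Then $w\in T_sS$ lifts to a tangent vector $(\dot z,\dot\xi,w)$ with $\dot z\in T_z$. Differentiating $y=s(x)$ we get
$$\xi(w(x))=\xi\big(dy(\dot z)-ds_x\,dx(\dot z)\big)=0 .$$
This property survives refinement of the partition, so we can apply (C).
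\qed

Fix this stratification and a point $s_0$ on a stratum $S$ of codimension $c$. The change of $y$ to $y-s_0(x)$ is an automorphism of the bundle $E$, and it acts on $V$ as a translation. Carrying $U_X$ and all the data along, we suppose from now on that $s_0=0$.

Let $\mathcal N$ be the set of all $(x,y,\alpha,\xi)$ such that $1/2\le|x|\le2$, $|\xi|=1$, and $(\alpha,\xi)$ is conormal at some point of $\sigma^{-1}(x,y)$. Put
$$W=\{v\in R_e\mid |v(x)|\le C_v(|y|+|\alpha|)\ \text{on }\mathcal N\text{ for some constant }C_v\}.$$

\st{Lemma 3.3} {\sl The subspace $W$ has codimension at most $c$ in $R_e$.}

\pf We show first that there is a constant $C$ with
$$|\xi(w(x))|\le C\,|w|\,(|y|+|\alpha|)\qquad\text{on }\mathcal N,\text{ for all }w\in T_0S.\eqno(3.2)$$
Take a point of $\mathcal N$, conormal at $z$. Choose a linear form $\lambda$ with $\lambda(x)=1$ and $|\lambda|\le2$, and a unit vector $b\in\C^r$ with $\xi(b)=1$. Consider the element
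$$s=\lambda^D\,y-\lambda^{D-1}\big(\alpha+D\xi(y)\lambda\big)\,b$$
of $V$, where $y$ is regarded as a constant vector. By (3.1) we have $s(x)=y$ and $\xi\circ ds_x=-\alpha$. Hence $(z,\xi,s)\in I$. Also $|s|\le C'(|y|+|\alpha|)$ with $C'$ independent of the point. The functional $w\mapsto\xi(w(x))$ on $V$ has bounded norm, and by Lemma 3.2 it kills the tangent space at $s$ to the stratum of $s$. If $s$ is near $0$, then (3.2) follows from (w). Otherwise $|y|+|\alpha|$ is bounded from below and (3.2) is obvious.

Let $\gamma=\{(x_\nu,y_\nu,\alpha_\nu,\xi_\nu)\}$ be a sequence in $\mathcal N$ for which $(x_\nu,\xi_\nu)$ has a limit $(x_\gamma,\xi_\gamma)$. Put
$$W_\gamma=\{v\in R_e\mid |v(x_\nu)|=O(|y_\nu|+|\alpha_\nu|)\text{ as }\nu\to\infty\}.$$
By compactness $W$ is the intersection of all the subspaces $W_\gamma$. Since $R_e$ is finite-dimensional, finitely many $\gamma$ suffice. Choose $\ell\in R_1$ and $u\in\C^r$ with $\ell(x_\gamma)\ne0$ and $\xi_\gamma(u)\ne0$ for each of these $\gamma$. If $\ell^{D-e}v\,u\in T_0S$, then (3.2) shows that $v$ belongs to each of these $W_\gamma$. So $W$ contains the kernel of the linear map
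$$R_e\to V/T_0S,\qquad v\mapsto\ell^{D-e}v\,u ,$$
whose target has dimension $c$.
\qed

If $W=0$, Theorem 3.1 says nothing, so let $W\neq0$. Let $\mathbf v=(v_1,\dots,v_l)$ be a basis of $W$, and put $\rho(x)=|\mathbf v(x)|$ and $U'=U_{X-B(W)}$. Define
$$N_\varepsilon=\{(x,y)\in U'\mid\ |y|<\varepsilon\,\rho(x)^2\,|x|^{D-2e}\}.$$

\st{Lemma 3.4} {\sl Let $\varepsilon$ be sufficiently small. Then every map of a disc to $N_\varepsilon$ is homotopic in $U'$ to a map into $A_0$, by a homotopy which is constant on the preimage of $A_0$.}

\pf There is $C_1>0$ with $\rho(x)\le C_1(|y|+|\alpha|)$ on $\mathcal N$. Consider the open set
$$\Omega=\{z\in M\mid\ 1/2<|x|<2,\ \ 2C_1|y|<\rho(x)\}.$$
Every pair which is conormal at $z\in\Omega$ satisfies
$$|\xi|\le\frac{2C_1}{\rho(x)}\,|\alpha| .$$
So for $\eta\in\C^r$ the rule $\alpha\mapsto-\xi(\eta)$ is a well defined functional of norm at most $2C_1|\eta|/\rho$ on the space of first components of such pairs. Represent it by a vector $\zeta\in\C^{k+1}$ of the same norm. Then $(\zeta,\eta)$ is killed by all conormal pairs, and therefore lies in $d\sigma(T_z)$. Thus $T_z$ contains a vector $\theta$ with $dy(\theta)=\eta$ and $|dx(\theta)|\le2C_1|\eta|/\rho$.

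Let $\eta_1,\dots,\eta_{2r}$ be a real orthonormal basis of $\C^r$. We claim that there are smooth real vector fields $\theta_1,\dots,\theta_{2r}$ on $\Omega$, tangent to all components of $\Delta$, such that
$$dy(\theta_i)=\eta_i,\qquad |dx(\theta_i)|<3C_1/\rho .\eqno(3.3)$$
Indeed, extend the vectors just found at $z$ as constant fields in local coordinates adapted to $\Delta$. The matrix formed by the $dy(\theta_i)$ is close to the identity near $z$. After correcting the fields by its inverse we have (3.3) near $z$. All the conditions are convex, so a partition of unity gives the fields on $\Omega$.

The function $\rho$ is bounded and Lipschitz on $\{|x|\le2\}$. Hence there is $\beta>0$ with the following property. If $|x^0|=1$, $\rho_0=\rho(x^0)>0$ and $|x-x^0|\le\beta\rho_0$, then $1/2<|x|<2$ and $\rho(x)\ge\rho_0/2$. For small $\varepsilon$, independent of $x^0$, the compact set
$$K=\sigma^{-1}\{|x-x^0|\le\beta\rho_0,\ |y|\le\varepsilon\rho_0^2\}$$
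is therefore contained in $\Omega$.

Let $z^0=(x^0,y^0)\in M-\Delta$ lie over $N_\varepsilon$, with $|x^0|=1$. Write $y^0=\sum a_i\eta_i$ and follow the trajectory of $-\sum a_i\theta_i$ starting at $z^0$. Along it $y=(1-t)y^0$. As long as it stays in $K$ and $t\le1$, the speed of $x$ is at most
$$6C_1\sqrt{2r}\,|y^0|/\rho_0\le 6C_1\sqrt{2r}\,\varepsilon\rho_0 ,$$
which is less than $\beta\rho_0$ for small $\varepsilon$. So the trajectory exists and stays in $K$ up to time $1$. It does not meet $\Delta$, since the field is tangent to $\Delta$, and $\rho>0$ along it. It ends in $\{y=0\}$, depends continuously on $z^0$, and is constant if $y^0=0$.

A map of a disc to $N_\varepsilon$ lifts to $(M-\Delta)\cap\{|x|=1\}$, since the disc is contractible. Move the lift along these trajectories and project the homotopy to $E$.
\qed

{\sl The Proof of Theorem 3.1.} Define a morphism from $U'$ to a projective space by
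$$G(x,y)=\big[\,\mathbf v(x)\otimes\mathbf v(x)\otimes x^{\otimes(D-2e)}:y\,\big].$$
It is injective because $D-2e\ge1$. Let $L$ be the linear subspace of codimension $r$ on which the last $r$ coordinates vanish. The preimages of the Fubini--Study neighborhoods of $L$ are exactly the sets $N_\varepsilon$. Every component of $U'$ is smooth of dimension $d+r$. By (A), the pair $(U',N_\varepsilon)$ is $d$-connected for small $\varepsilon$. So a disc of dimension at most $d$ in $U'$ with boundary in $A_0$ can be moved into $N_\varepsilon$, and then into $A_0$ by Lemma 3.4, with its boundary fixed. Lemma 3.3 bounds the codimension of $W$.
\qed

\sect{4. Technical Facts.}

The first lemma tells when a part of the base locus can be put back.

\st{Lemma 4.1} {\sl Let $X\subset\PP^k$ be smooth and locally closed, let $Y\subset X$ be closed, and let $s$ be $q$-good over $X-Y$. Then $s$ is $q$-good over $X$ in each of the following cases:

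(i) $Y$ is smooth of pure codimension $a$, and $s$ is $(q-2a)$-good over $Y$;

(ii) $Y$ has codimension greater than $q/2$ everywhere.}

\pf (i) Put $Z=U_Y$ and $N=U_X\cap A_s$. These are transversal closed submanifolds of $U_X$, since $A_s$ is a section. Choose a closed tubular neighborhood $T$ of $Z$ such that $T\cap N$ is the part of $T$ over $Z\cap N$. Let $U_0$ be the complement to the interior of $T$. The pair $(U_0,U_0\cap N)$ is a deformation retract of $(U_X-Z,N-Z)$, so it is $q$-connected. Hence so is its pushout $(U_0\cup N,N)$.

The pair $(U_X,U_0\cup N)$ is a pushout of $(T,\partial T\cup(T\cap N))$. Up to homotopy $Z$ is obtained from $Z\cap N$ by attaching cells of dimension greater than $q-2a$. The part of the disc bundle $T$ over an $i$-cell is a cell of dimension $i+2a$. So $(U_X,U_0\cup N)$ is $q$-connected, and hence $(U_X,N)$ is $q$-connected.

(ii) Stratify $Y$ and apply (i) to the strata in the order of decreasing dimension.
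\qed

For $X$ open in $\PP^k$ and $q=k$, case (ii) applies as soon as $\dim Y<j$.

\st{Lemma 4.2} {\sl (i) If $\dim Y\ge i$, then $h_Y(t)\ge\binom{t+i}{i}$.

(ii) If $Y$ has pure dimension $i<k$ and degree at least $\delta$, where $\delta\le t+1$, then
$$h_Y(t)\ge\binom{t+i+1}{i+1}-\binom{t-\delta+i+1}{i+1}.$$

(iii) Let $k\ge2$, and let $D$ be large in terms of $k$. If $h_B(e)\le\binom{D+j}{j}$ for a closed $B\subset\PP^k$, then $\dim B\le j$, and the $j$-dimensional components of $B$ have total degree at most $2^j$.}

\pf A generic linear projection maps $Y$ onto $\PP^i$ in case (i), and onto a hypersurface of degree $\deg Y$ in $\PP^{i+1}$ in case (ii). The Hilbert function of the image does not exceed that of $Y$. This gives (i) and (ii). If the conclusion of (iii) fails, they show that $h_B(e)\ge(2^j+1+o(1))(D/2)^j/j!$, with $o(1)$ depending only on $k$ and $D$. For large $D$ this exceeds $\binom{D+j}{j}$.
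\qed

The next three lemmas bound the set of $s$ for which the hypothesis of Lemma 4.1(i) fails.

\st{Lemma 4.3} {\sl Let $X\subset\PP^k$ be irreducible and locally closed. The set of $s$ which are not $0$-good over $X$ does not change when $X$ is replaced by a dense Zariski open subset. Its codimension in $V$ is at least $h_X(D)$.}

\pf We may suppose that $U_X\ne\emptyset$. Then $U_X$ is irreducible, hence connected, and $s$ fails to be $0$-good iff $A_s\cap U_X=\emptyset$. This proves the first claim.

Trivialize $E$ over the generic point of $X$. Restriction maps $V$ onto $\Lambda^r$, where $\Lambda\subset\C(X)$ is a complex vector space of dimension $h=h_X(D)$. There is a nonzero $f\in\C(X)[y_1,\dots,y_r]$ which vanishes at every $s$ with $A_s\cap U_X=\emptyset$. We show by induction on $r$ that the zero set of a nonzero $f$ in $\Lambda^r$ has dimension at most $(r-1)h$. For $r=1$ this set is finite. In general its fibers over $\Lambda^{r-1}$ are finite where the leading coefficient of $f$ in $y_r$ is nonzero. By induction, that coefficient vanishes on a set of dimension at most $(r-2)h$.
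\qed

For $0\le t\le D$ put
$$\mu(t)=\binom{D+j}{j}-\binom{D-t+j}{j}=\sum_{i=D-t+1}^{D}\binom{i+j-1}{i}.$$

\st{Lemma 4.4} {\sl Let $T\subset V$ be a linear subspace and $L\subset\PP^k$ a generic linear subspace of codimension $j-1$. If the restriction of $T$ to $L$ has codimension at least $t$, where $t\le D$, then $\codim T\ge\mu(t)$.}

\pf Let $r=1$ and suppose that $c=\codim T<\mu(t)$. In the expansion of $c$ from (E), all $a_i$ are then at most $j-1$, and fewer than $t$ of them equal $j-1$. Apply (E) $j-1$ times. The codimension of the restriction to $L$ is at most the number of $i$ with $a_i=j-1$, a contradiction.

For general $r$ let $T_i\subset R_D$ consist of the $i$-th components of those elements of $T$ whose first $i-1$ components vanish. Then $\codim T=\sum\codim T_i$, and the codimension of $T|_L$ is at most $\sum\codim(T_i|_L)$. Choose integers $0\le t_i\le\codim(T_i|_L)$ with sum $t$. The function $\mu$ is concave and $\mu(0)=0$. Hence $\codim T\ge\sum\mu(t_i)\ge\mu(t)$.
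\qed

{\bf Lemma 4.5} {\sl Let $2\le j<k$ and $e\geq1$. Let $X\subset\PP^k$ be smooth, locally closed, nonempty and of pure dimension $j$. Let $\Sigma$ be the set of $s$ which are $1$-good over no component of $X$. Then $\codim\Sigma\ge\mu(e+1)$. If $\deg\overline X\ge2$, then $\codim\Sigma\ge\mu(2e+1)$.}

\pf Put $t=e+1$ in the first case and $t=2e+1$ in the second, so that $t\le D$. Suppose that $\Sigma\ne\emptyset$. Then $U_{X_i}\neq\emptyset$ for every component $X_i$ of $X$. Let $\Sigma_0\subset\Sigma$ be a smooth irreducible subvariety of maximal dimension, and let $T$ be one of its tangent spaces.

Choose a generic linear subspace $L$ of codimension $j-1$. Then $\Gamma=X\cap L$ is a smooth curve with components $\Gamma_i=X_i\cap L$, and $\deg\overline\Gamma=\deg\overline X$. By Lemma 4.2, $h_\Gamma(e)\ge t$. By (B), $\pi_1(U_{\Gamma_i})\to\pi_1(U_{X_i})$ is surjective. The variety $A_s\cap U_{X_i}$ is connected if it is nonempty. So if $s$ is $1$-good over $\Gamma_i$, then it is $1$-good over $X_i$. Thus $\Sigma$ is contained in the set $\Sigma_\Gamma$ of those $s$ which are $1$-good over no $\Gamma_i$.

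Apply Theorem 3.1 to $\Gamma$. If $s$ lies on a stratum of codimension less than $h_\Gamma(e)$, then $B(W)$ does not contain $\Gamma$. Hence it meets some $\Gamma_i$ in a finite set, and $s$ is $1$-good over $\Gamma_i$ by Lemma 4.1(ii). Therefore $\codim\Sigma_\Gamma\ge t$.

Membership in $\Sigma_\Gamma$ depends only on $s|_L$. So the image of $\Sigma_0$ under restriction to $L$ has codimension at least $t$. The rank of a morphism of a smooth variety at any point is at most the dimension of its image. Hence $T|_L$ has codimension at least $t$, and Lemma 4.4 applies.
\qed

The last lemma is the source of our examples.

\st{Lemma 4.6} {\sl Let $\varphi:\C^k\to\C^n$ be a closed polynomial embedding with image $A$, let $H=\{f=0\}$, and put $g=f\circ\varphi$. Let $\Pi\subset\C^k$ be an affine subspace of dimension $j$, and let $o\in\Pi$. Suppose that $g(o)=0$, that $df\ne0$ at $\varphi(o)$, and that $o$ is a nondegenerate critical point of $g$. Suppose also that $g|_\Pi$ is zero if $k$ is even, and is the square of a polynomial if $k$ is odd. Then $A$ is not fully $H$ compatible.}

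\pf Identify $A$ with $\C^k$. Let $a_1,\dots,a_{k-j}$ be affine equations of $\Pi$. Write
$$g=h^2+\sum a_ib_i ,$$
where $h$ is absent for even $k$. The $k$ polynomials $a_i,b_i,h$ vanish at $o$, and by nondegeneracy they are local coordinates there. For small $\varepsilon>0$ consider the $(k-1)$-sphere near $o$ given by
$$\Theta=\{b=\bar a,\ \ h\in\R,\ \ h^2+|a|^2=\varepsilon\}\subset\{g=\varepsilon\}.$$
Since $f$ is a local coordinate at $\varphi(o)$, this sphere bounds a $k$-disc in $\{f=\varepsilon\}\subset\C^n-H$. Assume that the disc can be moved into $A-H$ with its boundary fixed.

If $k$ is even, then $a$ maps $A-H$ to $\C^j-0$, and it maps $\Theta$ homeomorphically onto a sphere around the origin. So $\Theta$ is not contractible in $A-H$, a contradiction.

If $k$ is odd, lift the disc to the double cover $\{z^2=f\}$ of $\C^n-H$ by putting $z=\sqrt\varepsilon$, and lift the homotopy. The lift of $\Theta$ then bounds in the part $\tilde A$ of this cover which lies over $A-H$. But $\{a=0,\ z=h\}$ is a closed submanifold of $\tilde A$ of real codimension $k-1$. It meets the lifted sphere transversally at the single point $a=b=0$, $h=\sqrt\varepsilon$. This is again a contradiction.
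\qed

\sect{5. Main result.}

We begin with a single $H$. Let $\Sigma(H)\subset V$ be the set of $s$ for which $A_s$ is not fully $H$ compatible. It is constructible by (D).

\st{Theorem 5.1} {\sl Let $H\subset\C^n$ be a proper closed algebraic subset.

(i) For every $D\ge1$ we have $\codim\Sigma(H)\ge\binom{e+j}{j}\ge\lceil D/2\rceil$.

(ii) For $D\ge D_0(k)$ we have $\codim\Sigma(H)\ge c(k,D)$. Here $D_0(k)$ depends only on $k$, and $D_0(1)=D_0(2)=2$.}

\pf Suppose that $\Sigma(H)\ne\emptyset$, and let $c$ be its codimension. Apply Theorem 3.1 to $X=\PP^k$. Given a constructible set $\Sigma'$ of codimension greater than $c$, we can choose $s\in\Sigma(H)-\Sigma'$ on a stratum of codimension at most $c$. For this $s$ we get $W$ and $B=B(W)$ such that
$$h_B(e)\le\codim W\le c,\qquad s\text{ is $k$-good over }\PP^k-B.$$
If $c<\binom{e+j}{j}$, then $\dim B<j$ by Lemma 4.2(i). Then $s$ is $k$-good over $\PP^k$ by Lemma 4.1(ii), which is a contradiction. This proves (i), and also (ii) for $k=1$.

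Let $k\ge2$ and assume that $c<c(k,D)$. We shall see that $\dim B\le j$. Let $Y$ be the union of the $j$-dimensional components of $B$. By Lemma 4.1(ii), $s$ is then $k$-good over $\PP^k-Y$. In each of the following cases we specify $\Sigma'$, before $s$ is chosen, and show that $Y$ can be put back.

\smallskip
{\sl Case 1: $k=2$.} Here $c\le D-2\le2e<\dim R_e$. So $W\ne0$, and $Y$ is empty or a curve of degree at most $e$. Let $\Sigma'$ be the set of maps which are not $0$-good over some irreducible curve of degree $a$ with $1\le a\le e$. By Lemma 4.3 the curves of degree $a$ contribute a set of codimension at least
$$\binom{D+2}{2}-\binom{D-a+2}{2}-\frac{a(a+3)}{2}=a(D-a)\ge D-1>c .$$
Since $s\notin\Sigma'$, it is $0$-good over $\Reg Y$. By Lemma 4.1(i) it is $2$-good over $\PP^2-\Sing Y$. By Lemma 4.1(ii) it is $2$-good over $\PP^2$, a contradiction.

\smallskip
In the remaining cases $D$ is large in terms of $k$. By Lemma 4.2(iii), $\dim B\le j$ and $\deg Y\le2^j$. The reduced subvarieties of $\PP^k$ of pure dimension $j$ and degree at most $2^j$, with a chosen set of components, are parametrized by finitely many varieties. Let $\kappa$ bound the dimensions of these varieties. It depends only on $k$. The linear subspaces of dimension $j$ form a family of dimension $(j+1)(k-j)$.

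\smallskip
{\sl Case 2: $k=2j\ge4$.} Let $\Sigma'$ be the set of maps which are not $0$-good over some irreducible $j$-dimensional subvariety of degree at most $2^j$. By Lemma 4.3 the linear subvarieties contribute a set of codimension at least
$$\binom{D+j}{j}-(j+1)(k-j)=c(k,D).$$
By Lemmas 4.3 and 4.2(ii) the others contribute a set of codimension at least
$$\binom{D+j}{j}+\binom{D+j-1}{j}-\kappa\ge c(k,D).$$
So $\codim\Sigma'>c$, and $s$ is $0$-good over $\Reg Y$. Since $k-2(k-j)=0$, we conclude as in Case 1.

\smallskip
{\sl Case 3: $k=2j-1\ge3$.} Now $k-2(k-j)=1$. Let $\Sigma'=\Sigma_1\cup\Sigma_2$, where the two sets are defined as follows. The set $\Sigma_1$ consists of the maps which are not $1$-good over some $j$-dimensional linear subspace. By Lemma 4.5,
$$\codim\Sigma_1\ge\mu(e+1)-(j+1)(k-j)=c(k,D).$$
The set $\Sigma_2$ consists of the maps which are $1$-good over no component of some $X$ of the following kind: $\deg\overline X\ge2$, and $X$ is a union of components of $\Reg Y'$ for some $Y'$ of pure dimension $j$ and degree at most $2^j$. Since $2e+1\ge D-1$, Lemma 4.5 gives
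$$\codim\Sigma_2\ge\mu(2e+1)-\kappa\ge\binom{D+j}{j}-(j+1)-\kappa\ge c(k,D).$$
So $\codim\Sigma'>c$.

Let $\Pi$ be the closure of the union of those components of $\Reg Y$ over which $s$ is not $1$-good. As $s\notin\Sigma_2$, this set is empty or a linear subspace. As $s\notin\Sigma_1$, the map $s$ is $1$-good over the whole of $\Pi$. Now put back $\Reg Y-\Pi$ by Lemma 4.1(i), then $\Sing Y-\Pi$ by Lemma 4.1(ii), and finally $\Pi$ by Lemma 4.1(i). We see that $s$ is $k$-good over $\PP^k$, a contradiction.
\qed

From now on we suppose that $D_0(k)\ge4$ for $k\ge3$.

\st{Proposition 5.2} {\sl Let $D\ge D_0(k)$. There is a constructible set $K\subset R_D$ of codimension $c(k,D)$ such that $A_s$ is not fully $\{y_1=0\}$ compatible whenever $s_1\in K$. In particular, the bound in Theorem 5.1(ii) is attained by a hyperplane.}

\pf Consider the pairs $(\Pi,g)$, where $\Pi\subset\C^k$ is an affine subspace of dimension $j$, $g$ is a polynomial of degree at most $D$, and $g|_\Pi$ is zero for even $k$ and a square for odd $k$. They form an irreducible variety of dimension $\dim R_D-c(k,D)$.

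For a generic pair we have $g=h^2+\sum a_ib_i$ as in Lemma 4.6, with generic $b_i$ of degree $D-1$ and, for odd $k$, generic $h$ of degree $\lfloor D/2\rfloor$. By Bertini's theorem, the common zeros of $g$ and $dg$ lie on $\Pi$. They form the transversal complete intersection of the $j$ polynomials $b_i,h$ on $\Pi$. So they exist, and they are nondegenerate critical points. By Lemma 4.6 with $f=y_1$, a graph with $s_1=g$ is not fully compatible.

It remains to see that a generic $g$ comes from finitely many generic pairs. For $k=1$ there is only one $\Pi$. For $k=2$ the line $\Pi$ is a component of $\{g=0\}$. For $k\ge3$ the above $j$ polynomials have degrees at least $2$. Then their common zeros span $\Pi$, since this is an open condition and it holds for a grid. So we may take for $K$ the image of a dense open set of pairs.
\qed

{\bf Theorem 5.3} {\sl Let $1\le k<n$, and let $\{H_p\mid p\in P\}$ be a family in $\C^n$. Suppose either that $D\ge D_0(k)$ and $\dim P<c(k,D)$, or that $D\geq1$ and $\dim P<\binom{e+j}{j}$. Then for generic $s\in V$ the graph $A_s$ is fully $H_p$ compatible for every $p\in P$.

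For every $D\ge D_0(k)$ there is a family of smooth hypersurfaces with $\dim P=c(k,D)$ such that no graph $A_s$, $s\in V$, is fully $H_p$ compatible for all $p$.}

\pf The set $\{(p,s)\mid s\in\Sigma(H_p)\}$ is constructible by (D). By Theorem 5.1 its dimension is less than $\dim V$. So its projection to $V$ misses a dense open set.

For the second statement take $K$ from Proposition 5.2. Let $P_0\subset R_D$ be a linear complement to the tangent space of $K$ at a generic point. Then $K+P_0$ contains a nonempty Zariski open subset of $R_D$, and finitely many translates of this subset cover $R_D$. So $K+P=R_D$, where $P$ is a finite union of translates of $P_0$. Put $H_p=\{y_1=p(x)\}$ for $p\in P$. Given $s$, choose $p$ with $s_1-p\in K$. The change of $y_1$ to $y_1-p(x)$ shows that $A_s$ is not fully $H_p$ compatible.
\qed

{\bf Remark 5.4} (a) For $k=2$ the proof of Lemma 4.6 gives a loop in the kernel of $\pi_1(A-H)\to\pi_1(\C^n-H)$. So the second part of Theorem 5.3, and Theorem 5.5 below, remain true if one asks only for an isomorphism of fundamental groups, as in [3].

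(b) A restriction on $D$ is necessary in Theorem 5.1(ii). Fix $D\ge3$, and let $H=\{y_1=0\}$. Let $s_1$ be a homogeneous polynomial of degree $D$ on $\C^k$ with an isolated critical point. Then $s_1:A_s-H\to\C^*$ is a fibration whose fiber is a nontrivial bouquet of $(k-1)$-spheres up to homotopy, so $s\in\Sigma(H)$. Such $s$ form a set of codimension $\binom{D-1+k}{k}$, which is a polynomial of degree $D-1$ in $k$. But $c(k,D)$ grows like $k^D$. Hence $D_0(k)\to\infty$ as $k\to\infty$.

\medskip
We now allow arbitrary polynomial coordinate systems. Let $\delta(n,k,m)$ be the least $D$ with the following property: every family in $\C^n$ with $\dim P\le m$ admits a coordinate system of degree at most $D$ in which some $k$-dimensional affine subspace is fully $H_p$ compatible for all $p$.

\st{Theorem 5.5} {\sl For fixed $1\le k<n$ there are positive constants $C',C''$ such that for all $m\ge1$
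$$C'\,m^{1/\lceil k/2\rceil}\le\delta(n,k,m)\le C''\,m^{1/\lceil k/2\rceil}.$$}

\pf The upper bound follows from Theorem 5.3. For the lower bound it suffices to construct a family with
$$\dim P\le m_0:=n\binom{D+j}{j}+n\binom{k+2}{2}$$
for which no coordinate system of degree at most $D$ works.

The inverse of an automorphism $\Phi$ of $\C^n$ of degree at most $D$ has degree at most $D^{n-1}$ [16]. So the pairs $(\Phi,\Phi^{-1})$ form an affine variety $\mathcal G$. After an affine change of the new coordinates $w$, any subspace in question is $\Phi(\C^k\times0)$ with $\Phi\in\mathcal G$.

Let $Q=h^2+\sum a_ib_i$ be the quadratic form on $\C^k$ in which $a_i,b_i,h$ are the coordinates $w_1,\dots,w_k$, and $h$ is absent for even $k$. Let $\Pi=\{a=0\}$. Define $\chi:\mathcal G\to\C^{m_0}$ by assigning to $\Phi$ its restriction to $\Pi\times0$, together with the $2$-jet at the origin of its restriction to $\C^k\times0$. By noetherian induction there is a finite union $P$ of locally closed subvarieties of $\mathcal G$ with $\dim P\le m_0$ and $\chi(P)=\chi(\mathcal G)$. For $\Psi\in P$ put
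$$f_\Psi=(w_n+Q)\circ\Psi^{-1},\qquad H_\Psi=\{f_\Psi=0\}.$$
The differential of $f_\Psi$ vanishes nowhere. Given $\Phi$, choose $\Psi\in P$ with $\chi(\Psi)=\chi(\Phi)$. The restriction of $f_\Psi\circ\Phi$ to $\C^k\times0$ has the same values on $\Pi$ and the same $2$-jet at the origin as $Q$. By Lemma 4.6, $\Phi(\C^k\times0)$ is not fully $H_\Psi$ compatible.
\qed

To treat all subspaces at once we use a composition of shears of H\'enon type. Let $u_1,\dots,u_n$ be the given coordinates. For a tuple $\mathbf g=(g_1,\dots,g_n)$ of polynomials, or of entire functions, on $\C^{n-1}$ define successively
$$u_{n+i}=u_i+g_i(u_{i+1},\dots,u_{n+i-1}),\qquad i=1,\dots,n.\eqno(5.1)$$
Any $n$ consecutive functions $u_i$ form a coordinate system. Put $w_i=u_{n+i}$, and let $\Phi_{\mathbf g}$ be the map expressing $u_1,\dots,u_n$ through $w_1,\dots,w_n$. If all $\deg g_i\le D$, then $\Phi_{\mathbf g}$ and its inverse have degrees at most $D^n$.

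\st{Theorem 5.6} {\sl Let $n\ge2$, let $\{H_p\mid p\in P\}$ be a family in $\C^n$, and let $D\ge2\dim P+(n+1)^2$. Choose $g_1,\dots,g_n$ successively as generic polynomials of degree at most $D$. Then in the coordinates $w$ every affine subspace of positive dimension is fully $H_p$ compatible for every $p\in P$.}

\pf Suppose that $g_1,\dots,g_{i-1}$ are chosen. Write $\C^n=\C\times\C^{n-1}$, with coordinate $u_i$ on the first factor and coordinates $u_{i+1},\dots,u_{n+i-1}$ on the second. We require the following of $g_i$. For every $p$, every affine subspace $L\subset\C^{n-1}$ of dimension $l\ge1$, and every affine function $\lambda$ on $L$, the pair
$$\big((\C\times L)-H_p,\ \{u_i=\lambda-g_i|_L\}-H_p\big)\quad\text{is $l$-connected.}\eqno(5.2)$$
This is void if $\C\times L\subset H_p$. Otherwise apply Theorem 5.1(i) in $\C\times L$. The affine map $g_i\mapsto\lambda-g_i|_L$ is onto the space of polynomials of degree at most $D$ on $L$. So for fixed $(p,L,\lambda)$ the condition fails in codimension at least $D/2$. The triples $(p,L,\lambda)$ form a variety of dimension at most
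$$\dim P+\max_l\,(l+1)(n-l)<D/2 .$$
By (D), a generic $g_i$ satisfies (5.2) for all triples.

Let $A$ be an affine subspace of dimension $k\ge1$ in the coordinates $w$, and let $r=n-k$. By Gaussian elimination $A$ is given by equations
$$w_{i_\nu}=\lambda_\nu(w_1,\dots,w_{i_\nu-1}),\qquad i_1<\dots<i_r,$$
with affine $\lambda_\nu$. Let $A^\nu$ be given by the first $\nu$ of them, and put $i=i_\nu$. The functions $w_1,\dots,w_{i-1}$ are among $u_{i+1},\dots,u_{n+i-1}$. Hence in the splitting used for $g_i$ we have $A^{\nu-1}=\C\times L$ with $\dim L=n-\nu\ge k$. By (5.1), $A^\nu$ is given in $A^{\nu-1}$ by the equation $u_i=\lambda_\nu-g_i$. So $(A^{\nu-1}-H_p,A^\nu-H_p)$ is $k$-connected by (5.2). Since $A^0=\C^n$ and $A^r=A$, the theorem follows.
\qed

No polynomial coordinate system serves all hypersurfaces, because its own coordinate hyperplanes are among them. This obstacle disappears for holomorphic systems.

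\st{Theorem 5.7} {\sl Let $n\ge2$. There is a dense $G_\delta$ set of tuples $\mathbf g$ of entire functions with the following property. In the holomorphic coordinates $w$ defined by $\mathbf g$, every affine subspace of positive dimension is fully $H$ compatible for every proper closed algebraic subset $H\subset\C^n$.}

\pf Fix $k$ with $1\le k<n$ and a natural number $N$, and write $\C^k$ for $\C^k\times0$. Say that a continuous function $F\ge0$ on $\C^n$ has property $(*_N)$ if there are an open set $O\supset\{|w|\le N,\ F\ge1/N\}$ and a compact set $K\subset\{F>0\}$ such that the following holds. For $i\le k$, every map $(\mathbb D^i,\partial\mathbb D^i)\to(O,O\cap\C^k)$ is homotopic in $(K,K\cap\C^k)$ to a map into $\C^k$. This property is open for uniform convergence on compact sets, since the same $O$ and $K$ work for nearby functions.

If $(*_N)$ holds for all large $N$, then the pair $(\{F>0\},\{F>0\}\cap\C^k)$ is $k$-connected. Conversely, suppose that this pair is $k$-connected. Choose a finite union $K_0\subset\{F>0\}$ of closed cubes of a fine coordinate grid whose interior $O$ contains $\{|w|\le N,\ F\ge1/N\}$. The $k$-skeleton of $K_0$ can be deformed into $\C^k$ inside $\{F>0\}$, with its intersection with $\C^k$ fixed. Let $K$ be the union of $K_0$ and the image of this homotopy. By cellular approximation $(*_N)$ holds.

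Let $f$ run over the unit sphere in the space of $N$-tuples of polynomials of degree at most $N$ on $\C^n$. Let $a$ run over the complex affine isometries of $\C^n$ with $|a(0)|\le N$. Denote by $\mathcal U_{N,k}$ the set of $\mathbf g$ such that
$$F=|f\circ\Phi_{\mathbf g}\circ a|$$
has property $(*_N)$ for all these $f$ and $a$. The function $F$ depends continuously on $(\mathbf g,f,a)$, and the pairs $(f,a)$ form a compact set. So $\mathcal U_{N,k}$ is open in the Fr\'echet space of tuples $\mathbf g$.

It is also dense. Indeed, polynomial tuples are dense. Apply Theorem 5.6, with $D$ large, to the family of zero sets of the nonzero $N$-tuples $f$. It gives elements of $\mathcal U_{N,k}$ arbitrarily close to any polynomial tuple.

By Baire's theorem the intersection of all $\mathcal U_{N,k}$ is a dense $G_\delta$ set. Every $H$ is the zero set of some $f$, which after adding zero entries is admissible for all large $N$. Every $k$-dimensional affine subspace is $a(\C^k)$ for some $a$ which is admissible for all large $N$. Hence each $\mathbf g$ in the intersection has the required property.
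\qed

\begin{center}{\bf Bibliography.}\end{center}
{\parindent0pt\parskip5pt

[1] O. Zariski, {\em A theorem on the Poincar\'e group of an algebraic hypersurface}, Ann. of Math. {\bf 38} (1937), 131--141.

[2] H. Hamm, L\^e D\~ung Tr\'ang, {\em Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973).

[3] Sh. Kaliman, {\em Uniform Zariski's theorem on fundamental groups}, Israel J. Math. {\bf 116} (2000), 323--343; numbering as in arXiv:alg-geom/9711033.

[4] O. Benoist, {\em Le th\'eor\`eme de Bertini en famille}, Bull. Soc. Math. France {\bf 139} (2011), 555--569.

[5] B. Poonen, K. Slavov, {\em The exceptional locus in the Bertini irreducibility theorem for a morphism}, Int. Math. Res. Not., rnaa182; arXiv:2001.08672.

[6] J. Koll\'ar, {\em The Lefschetz property for families of curves}, arXiv:1403.2670.

[7] J. Huh, {\em Milnor numbers of projective hypersurfaces with isolated singularities}, arXiv:1210.2690.

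[8] R. Kloosterman, {\em Maximal families of nodal varieties with defect}, arXiv:1310.0227.

[9] M. Green, {\em A new proof of the explicit Noether--Lefschetz theorem}, J. Differential Geom. {\bf 27} (1988), 155--159.

[10] C. Voisin, {\em Une pr\'ecision concernant le th\'eor\`eme de Noether}, Math. Ann. {\bf 280} (1988), 605--611.

[11] M. Goresky, R. MacPherson, {\em Stratified Morse Theory}, Springer, 1988.

[12] W. Fulton, R. Lazarsfeld, {\em Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. {\bf 862} (1981), 26--92.

[13] J.-L. Verdier, {\em Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. {\bf 36} (1976), 295--312.

[14] B. Teissier, {\em Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney}, Lecture Notes in Math. {\bf 961} (1982), 314--491.

[15] M. Green, {\em Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. {\bf 1389} (1989), 76--86.

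[16] H. Bass, E. Connell, D. Wright, {\em The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. {\bf 7} (1982), 287--330.
\par}

\end{document}
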